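\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of non-uniqueness for the hyperdissipative Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
Chen, Liu and Yin showed that the Navier--Stokes equations with dissipation $(-\Delta)^\beta$, $\beta>1$, have non-unique solutions, smooth for positive times, from arbitrarily small data in $B^{-\beta-\alpha}_{\infty,1}(\T^d)$, for all $d\ge2$ and $\alpha>0$. We give a short, self-contained proof. It consists of one identity for two plane waves, one bilinear estimate that follows from the inequalities of H\"older and Young, and a contraction. The initial datum can be taken to be zero, and the norm inflation theorem of the same authors follows as well.
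\end{abstract}

\noindent{\sl Keywords:} Hyperdissipation, Navier--Stokes equations, non-uniqueness, plane waves

\vskip0.2cm
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\tableofcontents

\section{Introduction}

Let $d\ge2$ and $\beta>1$. This paper concerns the hyperdissipative Navier--Stokes equations
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+\dv(u\otimes u)+(-\Delta)^\beta u+\nabla\Pi=0,\\
\dv u=0,
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $\Pi$ on $\T^d=\mathbb R^d/\mathbb Z^d$. Under the scaling $u\mapsto\lambda^{2\beta-1}u(\lambda^{2\beta}t,\lambda x)$, the space $B^{-\beta-\alpha}_{\infty,1}$ is subcritical when $\alpha<\beta-1$. As in \cite{CLY}, a solution satisfies \eqref{NS} classically for $t>0$, with a periodic pressure, and attains its datum by continuity in the stated Besov space.

For $\beta=1$, small data in $BMO^{-1}$ are covered by the well-posedness theorem of Koch--Tataru \cite{KT}, whereas Bourgain--Pavlovi\'c \cite{BP} found norm inflation in $\dot B^{-1}_{\infty,\infty}$. Their mechanism is the creation of a low frequency by two nearby high frequencies. Cheskidov--Dai \cite{CD} extended it to $\beta>1$, where it operates already in the subcritical space $\dot B^{-\beta}_{\infty,\infty}$.

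Infinitely many interactions of this kind can destroy uniqueness. Christ \cite{Ch} used them to construct nonzero generalized solutions with zero datum in negative Sobolev spaces, for the Schr\"odinger equation and also for Navier--Stokes. Lemari\'e-Rieusset \cite{LR} built singular steady solutions on $\T^2$ from a lacunary series of pairs of plane waves. For further non-uniqueness results, see Fujii \cite{Fu} and Cheskidov--Hou \cite{CH}; the latter includes fractional dissipation. These works do not require solutions to be smooth for $t>0$.

Non-uniqueness among solutions that are smooth for $t>0$ was proved for $\beta=1$ and data in $BMO^{-1}$ by Coiculescu--Palasek \cite{CP} on $\T^3$ and by Miao--Nie--Ye \cite{MNY} on $\T^2$. Cheskidov--Dai--Palasek \cite{CDP} obtained it for every smooth datum, through a cascade that starts at infinite frequency. Chen--Liu--Yin \cite{CLY} adapted the scheme of \cite{CP} to $\beta>1$ and small subcritical data, and later \cite{CLY2} to $\beta=1$ and $\dot B^{-1}_{\infty,q}$, $q>2$. These constructions use oscillations with variable amplitudes and tools from convex integration. We show that the theorem of \cite{CLY} needs neither.

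\subsection{Main result}

\begin{theo}[Non-uniqueness]\label{thm1}
Let $d\ge2$, $\beta>1$, $\alpha>0$ and $0<p<2$. Then \eqref{NS} has a solution $u\not\equiv0$ with $u(0)=0$ and
\[
u\in C^\infty_{t,x}((0,1]\times\T^d)\cap C^0([0,1];B^{-\beta-\alpha}_{\infty,1}(\T^d))\cap L^p([0,1];L^\infty(\T^d)).
\]
\end{theo}

\begin{rema}
Theorem 1.1 of \cite{CLY} asserts, for every $\varepsilon>0$ and $0<p<\frac{2\beta}{\beta+\alpha}$, that this class contains two distinct solutions with a common datum $V^0$ satisfying $\|V^0\|_{B^{-\beta-\alpha}_{\infty,1}}<\varepsilon$. Since $\frac{2\beta}{\beta+\alpha}<2$, it follows in full by taking $V^0=0$ and the solutions $u$ and $0$. The zero datum also answers, for $\beta>1$, the question in \cite{CLY} about small data in $\dot B^{-\beta}_{\infty,\infty}$, although we do not claim that $u$ is bounded in that space.
\end{rema}

The same construction gives the norm inflation theorem of \cite{CLY}.

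\begin{theo}[Norm inflation]\label{thm2}
Let $d\ge2$, $\beta>1$, $\alpha>0$, $\sigma\in\mathbb R$ and $\delta>0$. There are a time $t\in(0,\delta)$ and a solution $u$ of \eqref{NS}, smooth on $[0,t]\times\T^d$, such that
\[
\|u(0)\|_{B^{-\beta-\alpha}_{\infty,1}}<\delta,\qquad \|u(t)\|_{B^{-\sigma}_{\infty,\infty}}>\delta^{-1}.
\]
\end{theo}

Both theorems reduce to the following proposition, in which $k_*=(2\pi,0,\dots,0)$.

\begin{prop}\label{mainprop}
Let $d\ge2$, $\beta>1$, $\alpha>0$ and $\frac{2\beta}{2\beta-1}\le p<2$. Let $A>0$ and $T\in(0,1]$ satisfy $AT^{1-1/p}\le\frac1{10}$. Then \eqref{NS} has a mean-zero solution
\[
u\in C^\infty_{t,x}((0,T]\times\T^d)\cap C^0([0,T];B^{-\beta-\alpha}_{\infty,1}(\T^d))\cap L^p([0,T];L^\infty(\T^d))
\]
such that $u(0)=0$ and $|\hat u(t_0,k_*)|\ge\frac A4e^{-(2\pi)^{2\beta}}$ for some $t_0\in(0,T)$.
\end{prop}

\subsection{Main idea of the construction}

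With zero datum, \eqref{NS} formally reads $u=\B(u,u)$, where $\B$ is the Duhamel bilinear operator. Let $g$ be a plane wave solving the fractional heat equation. There is a sum $h$ of two such waves, of frequency about $N$ and size about $N^\beta$, for which $\B(h,h)\to g$ as $N\to\infty$. Since $h$ lives for a time $N^{-2\beta}$, it tends to zero in $L^p_tL^\infty_x$ for $p<2$. It also tends to zero in $B^{-\beta-\alpha}_{\infty,1}$.

We start from one wave $g_1$ and let $g_2+g_3$ generate $g_1$, then $g_4+g_5$ generate $g_2$, and so on along a binary tree. The sum $v=\sum g_n$ satisfies $\B(v,v)\approx v$, and a contraction removes the error.

Hyperdissipation enters through one fact: for $\beta>1$ there are conjugate exponents $p<2<q$ such that $\B$ maps $L^p_t\times L^q_t$ into $L^q_t$. The interaction of a new pair with all the earlier waves therefore vanishes as $N\to\infty$. So no rates need to be recorded, and each frequency is just taken large enough. The same estimate gives the contraction.

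The two-wave interaction is that of \cite{BP,CD}. Treating modes one at a time by new pairs of waves is close to \cite{Ch,LR}. A smooth flow fed from infinite frequency appears in \cite{CDP}. The splitting into a principal part and a perturbation follows \cite{CP,CLY}, and the device of computing the quadratic term of a rough heat flow separately is familiar from \cite{DPD,CG}. Our contribution is to combine these ideas so that the principal part is an exact heat flow, made of waves with constant amplitudes, and one estimate controls every unwanted interaction. This dispenses with the geometric lemma, the mollifiers, the antidivergence operator, the stationary phase and fractional commutator estimates, and the hierarchy of parameters used in \cite{CLY}. No result of the papers cited here is used in the proof.

\section{Preliminaries}

\subsection{Besov spaces}

We write $f=\sum_{\xi\in2\pi\mathbb Z^d}\hat f(\xi)e^{i\xi\cdot x}$. The Littlewood--Paley blocks $\Delta_j$, $j\ge-1$, have symbols that take values in $[0,1]$, sum to $1$, and are supported where $1+|\xi|\sim2^j$. The norm of $B^{-\sigma}_{\infty,r}$ is the $\ell^r$ norm of $(2^{-j\sigma}\|\Delta_jf\|_{L^\infty})_j$. Since $\sup|\hat f|\le\|f\|_{L^\infty}\le\sum|\hat f|$, every mean-zero $f$ satisfies
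\begin{equation}\label{besov}
\|f\|_{B^{-\sigma}_{\infty,1}}\lesssim\sum_{\xi\ne0}|\xi|^{-\sigma}|\hat f(\xi)|,
\qquad
\sup_{\xi\ne0}|\xi|^{-\sigma}|\hat f(\xi)|\lesssim\|f\|_{B^{-\sigma}_{\infty,\infty}}.
\end{equation}

\subsection{Notation and parameters}

Fix $\beta,\alpha,p,T$ as in Proposition \ref{mainprop} and let $q=\frac p{p-1}$, so that
\[
1<p<2<q\le2\beta .
\]
Until Section \ref{sec:proof} we work on $\T^2$, with velocity fields that are real, divergence-free and of mean zero. Let $\Gamma=2\pi\mathbb Z^2\setminus\{0\}$ and $\xi^\perp=(-\xi_2,\xi_1)$. The operator $L=(-\Delta)^\beta$ has symbol $|\xi|^{2\beta}$, and the Leray projector $\PP$ projects $\hat f(\xi)$ orthogonally onto $\mathbb C\xi^\perp$. Note that
\begin{equation}\label{half}
|\xi|\le\tfrac12|\xi|^{2\beta}\qquad(\xi\in\Gamma).
\end{equation}

\begin{defi}
For $r\in\{p,q\}$, let $X_r$ and $Z$ be the Banach spaces of time-dependent velocity fields with norms
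\[
\|u\|_r=\sum_{\xi\in\Gamma}\big\|e^{t|\xi|}\hat u(t,\xi)\big\|_{L^r(0,T)},
\qquad
\|u\|_Z=\sum_{\xi\in\Gamma}|\xi|^{-\beta-\alpha}\max_{0\le t\le T}e^{t|\xi|}|\hat u(t,\xi)|.
\]
In $Z$, each $\hat u(\cdot,\xi)$ is required to be continuous on $[0,T]$.
\end{defi}

Summing Fourier coefficients in $\ell^1$ is as in \cite{LL}. The weight $e^{t|\xi|}$ comes from \cite{FT} and serves only to give smoothness. Since $T\le1$, we have $\|u\|_p\le\|u\|_q$. Moreover, for all $\tau\in(0,T)$ and $m\in\mathbb N$,
\begin{equation}\label{embed}
X_p\hookrightarrow L^p([0,T];L^\infty),\qquad
Z\hookrightarrow C^0([0,T];B^{-\beta-\alpha}_{\infty,1})\cap C^0([\tau,T];C^m).
\end{equation}
Indeed, the Fourier series converges absolutely in each of the three target spaces. For the last two, use \eqref{besov} and $|\xi|^{m+\beta+\alpha}\lesssim_{m,\tau}e^{\tau|\xi|}$.

For $u\in X_p$ and $v\in X_q$, define the symmetric bilinear expression
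\[
\B(u,v)(t)=-\frac12\int_0^te^{-(t-s)L}\,\PP\dv(u\otimes v+v\otimes u)(s)\,ds .
\]
It vanishes at $t=0$ and satisfies, in the sense of distributions on $(0,T)\times\T^2$,
\begin{equation}\label{duhamel}
(\partial_t+L)\B(u,v)=-\tfrac12\PP\dv(u\otimes v+v\otimes u).
\end{equation}

\begin{lemm}\label{bilinear}
If $u\in X_p$ and $v\in X_q$, then $\B(u,v)\in X_q\cap Z$ and
\[
\max\{\|\B(u,v)\|_q,\ \|\B(u,v)\|_Z\}\le\|u\|_p\|v\|_q .
\]
\end{lemm}

\begin{proof}
Let $F_\xi(s)=e^{s|\xi|}\sum_{\eta+\zeta=\xi}|\hat u(s,\eta)||\hat v(s,\zeta)|$. By $|\xi|\le|\eta|+|\zeta|$ and H\"older's inequality,
\[
\sum_{\xi\in\Gamma}\|F_\xi\|_{L^1(0,T)}\le\|u\|_p\|v\|_q .
\]
In particular, the Fourier coefficients of $\B(u,v)$ are continuous in $t$. By \eqref{half},
\[
e^{t|\xi|}\big|\widehat{\B(u,v)}(t,\xi)\big|\le\int_0^tK_\xi(t-s)F_\xi(s)\,ds,
\qquad K_\xi(t)=|\xi|e^{-t|\xi|^{2\beta}/2}.
\]
We have $\|K_\xi\|_{L^q(0,\infty)}=(2/q)^{1/q}|\xi|^{1-2\beta/q}\le1$, because $2<q\le2\beta$. Also $|\xi|^{-\beta-\alpha}\|K_\xi\|_{L^\infty(0,\infty)}\le1$. Apply Young's inequality and sum over $\xi$.
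\end{proof}

\subsection{Organization of the paper}

Section \ref{sec:principal} builds the principal part, Section \ref{sec:pert} corrects it to an exact solution, and Section \ref{sec:proof} deduces the main results.

\section{Construction of the principal part}\label{sec:principal}

\subsection{Construction of the building blocks}

\begin{defi}
For $k\in\Gamma$ let $e_k(x)=k^\perp\sin(k\cdot x)$. A \emph{wave} of frequency $k$ is a field
\[
g(t,x)=a\,e^{-t|k|^{2\beta}}e_k(x),\qquad a\in\mathbb R\setminus\{0\}.
\]
\end{defi}

Since $e_k\cdot\nabla e_k=0$, a wave satisfies $\B(g,g)=0$. By \eqref{half},
\begin{equation}\label{wavenorm}
\|g\|_p\le2|a||k|^{1-2\beta/p},\qquad
\|g\|_q\le|a||k|T^{1/q},\qquad
\|g\|_Z=|a||k|^{1-\beta-\alpha}.
\end{equation}

\begin{lemm}\label{two}
Let $g$ be a wave of frequency $k$. For each integer $N\ge1$ there are waves $g',g''$, with frequencies of length greater than $|k|$, such that the following holds for $h=g'+g''$ as $N\to\infty$:
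\[
g',g''\to0\ \text{ in }X_p\cap Z,\qquad
\B(h,h)\to g\ \text{ in }X_q,\qquad
\|\B(h,h)\|_Z\le\|g\|_Z+o(1).
\]
\end{lemm}

\begin{proof}
Write $g=ae^{-t|k|^{2\beta}}e_k$. Implicit constants may depend on $g$ but not on $N$. Set
\[
\eta=N(k+k^\perp),\qquad \xi=\eta+k,\qquad \zeta=\xi+\eta .
\]
These vectors lie in $\Gamma$, are longer than $k$, and have length comparable to $N$. Since $\xi^\perp\cdot\eta=-\eta^\perp\cdot\xi=N|k|^2$,
\begin{align*}
e_\xi\cdot\nabla e_\eta+e_\eta\cdot\nabla e_\xi
&=N|k|^2\big(\eta^\perp\sin(\xi\cdot x)\cos(\eta\cdot x)-\xi^\perp\sin(\eta\cdot x)\cos(\xi\cdot x)\big)\\
&=\tfrac12N|k|^2\big(\zeta^\perp\sin(k\cdot x)-k^\perp\sin(\zeta\cdot x)\big).
\end{align*}
Projecting, and using $\zeta^\perp\cdot k^\perp=(2N+1)|k|^2$, we obtain
\begin{equation}\label{triad}
\PP(e_\xi\cdot\nabla e_\eta+e_\eta\cdot\nabla e_\xi)=c\Big(e_k-\frac{|k|^2}{|\zeta|^2}e_\zeta\Big),
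\qquad c=\tfrac12N(2N+1)|k|^2 .
\end{equation}

Let $\lambda=|\xi|^{2\beta}+|\eta|^{2\beta}$ and $\mu=\lambda-|k|^{2\beta}\sim N^{2\beta}$, and define
\[
g'=b\,e^{-t|\xi|^{2\beta}}e_\xi,\qquad
g''=-\sgn(a)\,b\,e^{-t|\eta|^{2\beta}}e_\eta,\qquad
b=(|a|\mu/c)^{1/2}\sim N^{\beta-1}.
\]
By \eqref{wavenorm}, both waves are $O(N^{\beta-2\beta/p})$ in $X_p$ and $O(N^{-\alpha})$ in $Z$. As $p<2$ and $\alpha>0$, this proves the first claim.

By \eqref{triad}, $-\PP\dv(h\otimes h)=a\mu e^{-\lambda t}\big(e_k-|k|^2|\zeta|^{-2}e_\zeta\big)$. Integrating in time gives the exact formula
\[
\B(h,h)=(1-e^{-\mu t})\,g-E,\qquad
E=a\frac{|k|^2}{|\zeta|^2}\,\phi(t)\,e_\zeta,\qquad
\phi(t)=\mu\int_0^te^{-(t-s)|\zeta|^{2\beta}-\lambda s}\,ds .
\]
From \eqref{half} we have $|\zeta|\le|\zeta|^{2\beta}$ and $|\zeta|\le|\xi|+|\eta|\le\lambda/2$, so
\[
0\le e^{t|\zeta|}\phi(t)\le\mu\int_0^te^{-\lambda s/2}\,ds\le2 .
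\]
Thus $\|E\|_q$ and $\|E\|_Z$ are at most $2|a||k|^2/|\zeta|$, which tends to zero. The last two claims follow, because $\|e^{-\mu t}g\|_q\lesssim\mu^{-1/q}\to0$ and $\|(1-e^{-\mu t})g\|_Z\le\|g\|_Z$.
\end{proof}

\subsection{The principal part and its residual}

Lemma \ref{bilinear} does not define $\B(v,v)$ for a field $v$ that lies only in $X_p$. In the next proposition its role is played by $U$, and $U-v$ is the residual.

\begin{prop}\label{principal}
Let $g_1$ be a wave of frequency $k$ and let $\rho=\|g_1\|_q$. There are $v\in X_p\cap Z$ and $U\in Z$ such that
\begin{equation}\label{Ueq}
U(0)=0,\qquad(\partial_t+L)U=-\PP\dv(v\otimes v)\quad\text{in }\mathcal D'((0,T)\times\T^2),
\end{equation}
and
\begin{equation}\label{vbounds}
\|v\|_p\le2\rho,\qquad\|U-v\|_q\le\rho/4,\qquad\hat v(\cdot,k)=\hat g_1(\cdot,k).
\end{equation}
\end{prop}

\begin{proof}
Let $n\ge1$ and suppose that the waves $g_1,\dots,g_{2n-1}$ have been chosen. Their sum $v_n$ belongs to $X_q$. Apply Lemma \ref{two} to $g_n$, call the two resulting waves $g_{2n}$ and $g_{2n+1}$, and let $h_n$ be their sum. Then $v_{n+1}=v_n+h_n$ and
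\[
D_n:=\B(v_{n+1},v_{n+1})-\B(v_n,v_n)=\B(h_n,h_n)+2\B(h_n,v_n).
\]
Here $v_n$ is fixed and $\|h_n\|_p\to0$ as $N\to\infty$. By Lemma \ref{bilinear}, the last term tends to zero in $X_q\cap Z$. By Lemma \ref{two}, we may therefore fix $N$ so large that
\begin{gather}
\|g_j\|_p+\|g_j\|_Z\le2^{-j}\rho\qquad(j=2n,\,2n+1),\label{c1}\\
\|D_n-g_n\|_q\le2^{-n-2}\rho,\qquad\|D_n\|_Z\le\|g_n\|_Z+2^{-n}.\label{c2}
\end{gather}
This defines all the waves by induction. Set
\[
v=\sum_{n\ge1}g_n,\qquad U=\sum_{n\ge1}D_n .
\]
By \eqref{c1}, the first series converges absolutely in $X_p\cap Z$, and $\|v\|_p\le2\rho$. By \eqref{c2}, the second converges absolutely in $Z$, and $U-v=\sum(D_n-g_n)$ has norm at most $\rho/4$ in $X_q$. For $j\ge2$, the frequency of $g_j$ is longer than that of $g_{\lfloor j/2\rfloor}$, and hence longer than $k$. This proves \eqref{vbounds}.

Since $\B(v_1,v_1)=0$, the second series telescopes to $U=\lim\B(v_n,v_n)$ in $Z$. In particular $U(0)=0$. By \eqref{embed}, $v_n\to v$ and $\B(v_n,v_n)\to U$ uniformly on $[\tau,T]\times\T^2$ for each $\tau>0$. Passing to the limit in \eqref{duhamel} for $\B(v_n,v_n)$ gives \eqref{Ueq}.
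\end{proof}

\section{Construction of the perturbation}\label{sec:pert}

\begin{prop}\label{pert}
In Proposition \ref{principal}, assume that $\rho\le\frac1{10}$. Then there is $w\in X_q$ with $\|w\|_q\le\rho/2$ such that $u=v+w$ belongs to $X_p\cap Z$, vanishes at $t=0$, and is a smooth solution of \eqref{NS} on $(0,T]\times\T^2$.
\end{prop}

\begin{proof}
On the closed ball $\{\|w\|_q\le\rho/2\}$ of $X_q$, consider
\[
\Phi(w)=U-v+\B(2v+w,w).
\]
By \eqref{vbounds} and Lemma \ref{bilinear}, we have $\|\Phi(0)\|_q\le\rho/4$ and
\[
\|\Phi(w)-\Phi(w')\|_q=\|\B(2v+w+w',w-w')\|_q\le5\rho\|w-w'\|_q\le\tfrac12\|w-w'\|_q .
\]
So $\Phi$ is a contraction of the ball into itself. Let $w$ be its fixed point. Then
\[
u=v+w=U+\B(2v+w,w).
\]
The first expression shows that $u\in X_p$. The second shows, by Lemma \ref{bilinear}, that $u\in Z$ and $u(0)=0$. Together with \eqref{duhamel} and \eqref{Ueq}, it also gives
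\[
(\partial_t+L)u=-\PP\dv(v\otimes v+v\otimes w+w\otimes v+w\otimes w)=-\PP\dv(u\otimes u)
\]
in $\mathcal D'((0,T)\times\T^2)$. By \eqref{embed}, $u\in C^0((0,T];C^m)$ for every $m$. The equation then gives the same for $\partial_tu$ and, inductively, for all time derivatives. Hence $u$ is smooth for $t>0$, and it solves \eqref{NS} with $\Pi=(-\Delta)^{-1}\dv\dv(u\otimes u)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[\textbf{Proof of Proposition \ref{mainprop}}]
First let $d=2$, and take the wave $g_1=\frac A{2\pi}e^{-t(2\pi)^{2\beta}}e_{k_*}$. By \eqref{wavenorm}, $\rho=\|g_1\|_q\le AT^{1/q}\le\frac1{10}$. Proposition \ref{pert} and \eqref{embed} give a solution $u=v+w$ in the required class, with $u(0)=0$.

There is $t_0\in(0,T)$ such that $|\hat w(t_0,k_*)|\le\frac12|\hat g_1(t_0,k_*)|$. Otherwise the opposite strict inequality would hold on all of $(0,T)$ at $k_*$, and also at $-k_*$ because the fields are real. This would force $\|w\|_q>\rho/2$. Since $\hat v(\cdot,k_*)=\hat g_1(\cdot,k_*)$, we conclude that
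\[
|\hat u(t_0,k_*)|\ge\tfrac12|\hat g_1(t_0,k_*)|\ge\tfrac A4e^{-(2\pi)^{2\beta}}.
\]

For $d\ge3$, take the field $(u(t,x_1,x_2),0,\dots,0)$ with the same pressure. It solves \eqref{NS} on $\T^d$. Its Fourier coefficients are those of $u$, padded with zeros, so the proof of \eqref{embed} and the lower bound apply unchanged.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Increasing $p$ strengthens the statement, and $\frac{2\beta}{2\beta-1}<2$ because $\beta>1$. So we may assume that $\frac{2\beta}{2\beta-1}\le p<2$. Apply Proposition \ref{mainprop} with $T=1$ and $A=\frac1{10}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $p=\frac{2\beta}{2\beta-1}$. Given $A>0$, choose $T<\min\{1,\delta\}$ with $AT^{1-1/p}\le\frac1{10}$, and take $u$ and $t_0$ from Proposition \ref{mainprop}. By \eqref{besov}, $\|u(t_0)\|_{B^{-\sigma}_{\infty,\infty}}\gtrsim A$, with a constant independent of $A$ and $T$. Fix $A$ so large that this norm exceeds $\delta^{-1}$. By continuity at $t=0$, there is $\tau\in(0,t_0)$ with $\|u(\tau)\|_{B^{-\beta-\alpha}_{\infty,1}}<\delta$. The smooth solution $u(\tau+\cdot)$ and the time $t=t_0-\tau$ have the required properties.
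\end{proof}

\end{document}
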